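\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A dimension-free H\"ormander theorem]{A dimension-free H\"ormander theorem and quasi-invariance for infinite-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove reverse Poincar\'e inequalities under a uniform bracket condition of arbitrary step, with optimal small-time rates and with constants independent of the dimension and of the number of noises. From them we derive H\"ormander's theorem for infinite systems with finite-range interactions of any strength, in which infinitely many directions are reached only through brackets. The heat kernel measure of such a system depends smoothly on the initial state along $\ell^2$ and satisfies integration by parts formulas of all orders. If the noise fields generate every direction, it is quasi-invariant under changes of the initial state and under translations. We also prove quasi-invariance for infinite-dimensional Kolmogorov diffusions with interacting components.
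\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By H\"ormander's theorem \cite{Hormander}, a diffusion on $\R^n$ has a smooth density once the Lie brackets of its vector fields span. The density is positive when the noise fields generate every direction without help from the drift. In infinite dimensions there is no Lebesgue measure, so smoothness is expressed by integration by parts formulas and positivity by quasi-invariance; see \cite{Driver,DEM}. The question is whether a bracket condition still implies these properties when infinitely many directions receive no noise.

The simplest test case is the generalized Kolmogorov diffusion
\begin{equation}\label{e.kol}
X_t=\Big(v+B_t,\ \xi+\int_0^tF(v+B_s)\,ds\Big)
\end{equation}
with $B$ an infinite-dimensional Brownian motion. Baudoin, Gordina and Melcher \cite{BGM21} proved that its law is quasi-invariant under changes of the initial state, by establishing dimension-independent inequalities for finite-dimensional approximations. They assume that the components of $F$ depend on disjoint sets of coordinates, with positive partial derivatives. The process then splits into independent blocks, each nondegenerate after one bracket.

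We follow the same route, but under H\"ormander's condition of arbitrary step. Let $L=\frac12\sum_jV_j^2+V_0$, let $P_t$ be its semigroup, and let $Z^k$ list the iterated brackets of weight $k$, where $V_0$ has weight two. Our basic estimate is
\begin{equation}\label{e.intro}
\sum_{k=1}^rt^k|Z^kP_tf|^2\leqslant C\big(P_tf^2-(P_tf)^2\big),\qquad 0<t\leqslant1.
\end{equation}
The constant depends only on the step $r$ and on one bound $\Lambda$ for certain commutators.

We then consider equations
\[
dX_t=V_0(X_t)\,dt+\sum_{j\in J}V_j(X_t)\circ dB^j_t
\]
on $\R^I$, where $I$ is an infinite graph of bounded degree and the coefficients are smooth and of finite range. Let $\nu_t^x$ be the law of the solution started at $x$. If the brackets up to some weight span $\ell^2(I)$ uniformly, we prove the following.
\begin{enumerate}
\item For every bounded Borel $f$, the function $h\mapsto P_tf(x+h)$ is $C^\infty$ on $\ell^2$.
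\item The measure $\nu_t^x$ satisfies integration by parts formulas of all orders, with weights in every $L^q$, $q<\infty$. So does every invariant measure. In particular, finitely many coordinates have a smooth density \emph{conditionally on all the others}.
\item If each coordinate direction is generated by finitely many noise fields, then $\nu_t^{x+h}$ is equivalent to $\nu_t^x$ for all $h\in\ell^2$, and $\nu_t^x$ is quasi-invariant under translation by $\ell^1$.
\end{enumerate}
Neither weak interaction nor dissipation is assumed. For \eqref{e.kol} we obtain quasi-invariance with overlapping components of $F$ and with nondegeneracy coming from higher derivatives.

We now review the closest earlier work. With constants depending on the dimension, \eqref{e.intro} goes back to Kusuoka and Stroock \cite{KS} and Kusuoka \cite{Kusuoka}. Dimension-independent inequalities have come from the generalized $\Gamma$-calculus \cite{BG}, which relies on particular commutation relations. It applies to step two groups \cite{BGM13}, to the diffusions of \cite{BGM21}, and to linear equations under the Kalman rank condition \cite{BGHKM}. Lattice systems with prescribed commutation relations are treated in \cite{DKZ,KOZ}, and elliptic ones in \cite{HS}. Integration by parts of all orders was proved in \cite{DEM} for step two groups with finite-dimensional center. For general brackets, the infinite-dimensional theorems known to us concern finite-dimensional projections of the law \cite{BT,MP,GH}, or smoothing at infinite time due to dissipation \cite{HM06,HM11}.

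The probabilistic proofs of H\"ormander's theorem invert the Malliavin matrix. Its smallest eigenvalue tends to zero as the dimension grows, even for independent copies of a Brownian motion on the Heisenberg group. We use instead a commutator induction in the spirit of H\"ormander and Kohn \cite{Kohn}. The main new step is to take the semigroup itself as the mollifier and to apply the induction hypothesis to the vector-valued function $(V_jP_sf)_j$. This gives a gradient bound with a small gradient remainder, a form of estimate introduced in \cite{HM06}, and parabolic scaling removes the remainder. The energy estimates are the usual ones for backward stochastic equations \cite{BDHPS}. For quasi-invariance we use Bony's theorem \cite{Bony} and fast controls of the kind used in \cite{GHM}.

Unlike \cite{BGM21}, we do not obtain $L^q$ bounds for the Radon--Nikodym derivatives of finite shifts, only for logarithmic derivatives. H\"ormander's condition alone cannot give the Wang-type Harnack inequality used there, since for bounded $F$ the support of \eqref{e.kol} moves with $\xi$.

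Section \ref{s.finite} contains the finite-dimensional estimates. Theorem \ref{t.main} is \eqref{e.intro} and requires no locality, and Theorem \ref{t.local} gives higher order bounds for local interactions. Section \ref{s.infinite} passes to infinite dimensions. Theorem \ref{t.smooth} proves (1) and (2), Theorem \ref{t.qi} proves (3), and Theorem \ref{t.kol} treats Kolmogorov diffusions.

\section{Gradient bounds for finite-dimensional diffusions}\label{s.finite}

\subsection{The bracket condition}

Let $V_0,V_1,\dots,V_m$ be smooth vector fields on $\R^n$, and let $X^x$ solve $dX=V_0(X)\,dt+\sum_jV_j(X)\circ dB^j$ with $X_0=x$. Its generator is $L=\frac12\Delta_V+V_0$, where $\Delta_V=\sum_{j=1}^mV_j^2$, and its semigroup is $P_t$.

Let $\cP$ be the class of smooth functions, with values in any finite-dimensional Euclidean space, whose derivatives of all orders grow at most polynomially. For time-dependent functions we require these bounds, uniformly in time, also for the time derivative. We assume that the coefficients are in $\cP$, and that all moments of $X_t^x$ and of its derivatives in $x$ grow at most polynomially in $x$, locally uniformly in $t$. This holds if $V_1,\dots,V_m$ are bounded and all coefficients have bounded derivatives of every positive order. It also holds on nilpotent groups in exponential coordinates. It only serves to justify differentiation and It\^o's formula, and it enters no constant.

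\begin{notation}
A \emph{family} $Y=(Y_\alpha)$ is a finite indexed collection of vector fields. We write $Yf=(Y_\alpha f)_\alpha$, $YY'f=(Y_\alpha Y'_\beta f)_{\alpha,\beta}$ and $[Y,Y']=([Y_\alpha,Y'_\beta])_{\alpha,\beta}$. The symbol $|\cdot|$ is the Euclidean norm over all indices, including those of the values of $f$. Put $V=(V_1,\dots,V_m)$ and
\[
Z^0=\emptyset,\qquad Z^1=V,\qquad Z^{k+1}=\big([V,Z^k],[V_0,Z^{k-1}]\big).
\]
Given $r\geqslant1$, put $D^k=(Z^1,\dots,Z^{k\wedge r})$ and $D=D^r$. Finally, for $p>1$, let
\[
Q_tf=(P_t|f|^p)^{1/p}.
\]
\end{notation}

\begin{assumption}\label{A}
There are $r\geqslant1$ and $\Lambda<\infty$ such that, pointwise and for every smooth real-valued $f$,
\begin{equation}\label{e.H1}
|Z^{r+1}f|\leqslant\Lambda|Df|,\qquad|[V_0,Z^r]f|\leqslant\Lambda|Df|,
\end{equation}
and, for $1\leqslant k\leqslant r$,
\begin{equation}\label{e.H2}
|[\Delta_V,Z^k]f|\leqslant\Lambda\big(|VD^{k+1}f|+|[V,D^{k+1}]f|+|D^{k+1}f|\big).
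\end{equation}
\end{assumption}

By Minkowski's inequality the same bounds hold for vector-valued $f$. Condition \eqref{e.H1} says that the brackets of weight at most $r$ control the next ones. To interpret \eqref{e.H2}, note that for a vector field $Y$
\begin{equation}\label{e.trace}
[\Delta_V,Y]=\sum_j\big(2V_j[V_j,Y]-[V_j,[V_j,Y]]\big).
\end{equation}
For $k<r$, Cauchy--Schwarz therefore gives \eqref{e.H2} with $\Lambda=2\sqrt m$. The condition asks that this trace be bounded without reference to $m$.

\begin{theorem}[Dimension-free H\"ormander theorem]\label{t.main}
Suppose that Assumption \ref{A} holds, and let $p>1$. There is a constant $C$, depending only on $r$, $\Lambda$ and $p$, such that for all $f\in\cP$ and $0<t\leqslant1$
\[
\sum_{k=1}^rt^{k/2}|Z^kP_tf|\leqslant C\,(P_t|f|^p)^{1/p}.
\]
\end{theorem}

Taking $p=2$ and subtracting a constant from $f$ gives \eqref{e.intro}.

\begin{remark}
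On a stratified group of step $r$, the left sides in \eqref{e.H1} vanish, and dilations show that the powers of $t$ are optimal. A condition such as \eqref{e.H2} cannot be omitted. On the free step two group with $m$ generators, the best constant in $|VP_1f|^2\leqslant CP_1f^2$ is at least $m$. Indeed, by scaling, the horizontal Fisher information of the heat kernel at time one equals the homogeneous dimension $m^2$; see also \cite{BB}.
\end{remark}

\subsection{Proof of the gradient bound}

By Jensen's inequality we may assume that $1<p\leqslant2$. Fix a starting point $x$. For $g=g(s,y)$ put
\[
\|g\|_s=\big(\E|g(s,X^x_s)|^p\big)^{1/p},\qquad\|g\|_{[a,b]}=\Big(\int_a^b\|g\|_s^p\,ds\Big)^{1/p},\qquad\cH=\partial_s+L.
\]
The first lemma does not use Assumption \ref{A}.

\begin{lemma}[Energy estimates]\label{l.energy}
Let $0<t\leqslant1$ and let $g$ be of class $\cP$ on $[0,t]\times\R^n$.
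\begin{enumerate}
\item[(a)] If $|\cH g|\leqslant\kappa(|Vg|+|g|)$, then, with $C=C(\kappa,p)$,
\begin{gather*}
\sup_{s\leqslant t}\|g\|_s\leqslant C\|g\|_t,\qquad\|Vg\|_{[0,t]}\leqslant Ct^{\frac1p-\frac12}\|g\|_t,\\
|g(0,x)-\E g(t,X_t^x)|\leqslant C\sqrt t\,\|g\|_t.
\end{gather*}
\item[(b)] For any $g$, with $C=C(t,p)$,
\[
\|Vg\|_{[0,t/2]}^2\leqslant C\big(\|g\|_{[0,t]}^2+\|g\|_{[0,t]}\|\cH g\|_{[0,t]}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=(\delta+|g|^2)^{1/2}$ with $\delta>0$, and let $e(s)=\E[\rho^{p-2}|Vg|^2](s,X^x_s)$. We have
\[
\cH\rho^p=p\rho^{p-2}\langle g,\cH g\rangle+\frac p2\rho^{p-2}|Vg|^2+\frac{p(p-2)}2\rho^{p-4}\sum_j\langle g,V_jg\rangle^2,
\]
so It\^o's formula gives
\begin{equation}\label{e.ito}
\frac d{ds}\|\rho\|_s^p\geqslant\frac{p(p-1)}2e(s)-p\,\E\big[\rho^{p-1}|\cH g|\big](s,X_s^x).
\end{equation}
By H\"older's inequality,
\begin{equation}\label{e.holder}
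\|Vg\|_{[0,b]}^2\leqslant\|\rho\|_{[0,b]}^{2-p}\int_0^be(s)\,ds.
\end{equation}

In case (a), Young's inequality turns \eqref{e.ito} into
\[
\frac d{ds}\|\rho\|_s^p\geqslant\frac{p(p-1)}4e(s)-C\|\rho\|_s^p.
\]
Hence $\sup_s\|\rho\|_s^p+\int_0^te\leqslant C\|\rho\|_t^p$. Using \eqref{e.holder} and letting $\delta\to0$ gives the first two bounds. The left side of the third is at most
\[
\int_0^t\|\cH g\|_s\,ds\leqslant\kappa t^{1-1/p}\big(\|Vg\|_{[0,t]}+\|g\|_{[0,t]}\big)\leqslant C\sqrt t\,\|g\|_t.
\]

For (b), integrate \eqref{e.ito} against a nonincreasing Lipschit function which equals $1$ on $[0,t/2]$ and $0$ at $t$. This gives
\[
\int_0^{t/2}e\leqslant C\big(\|\rho\|_{[0,t]}^p+\|\rho\|_{[0,t]}^{p-1}\|\cH g\|_{[0,t]}\big),
\]
and \eqref{e.holder} completes the proof.
\end{proof}

\begin{proposition}\label{p.key}
Suppose that Assumption \ref{A} holds. For each $t\in(0,1]$ and $\varepsilon>0$ there is $C=C(t,\varepsilon,r,\Lambda,p)$ such that, for all $f\in\cP$,
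\begin{equation}\label{e.key}
|DP_tf|\leqslant C\,Q_tf+\varepsilon\,Q_t(Df).
\end{equation}
\end{proposition}

\begin{proof}
All constants may depend on $r,\Lambda,p$, and never on $n$, $m$, $x$, $f$ or the dimension of the range of $f$. Write
\[
u(s,\cdot)=P_{t-s}f,\qquad M_0=Q_tf(x),\qquad M_1=Q_t(Df)(x).
\]
Call a quantity \emph{negligible} if, for every $\varepsilon>0$, it is at most $C_\varepsilon M_0+\varepsilon M_1$. Here $C_\varepsilon$ may also depend on $t$ and on the parameter $\theta$ below. Call a subfamily $Y$ of $D$ \emph{good} if $|YP_tf(x)|$ is negligible for every $t\in(0,1]$. We must show that $D$ is good.

\emph{Step 1: a priori bounds.} By \eqref{e.H1}, $|[V,D]f|+|[V_0,D]f|\leqslant C|Df|$. Together with \eqref{e.H2}, this gives
\[
|DVf|+|[L,D]f|\leqslant C(|VDf|+|Df|).
\]
Since $\cH u=0$ and $\cH Du=[L,D]u$, Lemma \ref{l.energy}(a) applies to $u$ and to $Du$. It yields
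\begin{gather}
\sup_{s\leqslant t}\|u\|_s+\|Vu\|_{[0,t]}\leqslant CM_0,\label{e.ap0}\\
\sup_{s\leqslant t}\|Du\|_s+\|VDu\|_{[0,t]}+\|DVu\|_{[0,t]}+\|\cH Du\|_{[0,t]}\leqslant CM_1.\label{e.ap1}
\end{gather}
It also shows that, for all $g\in\cP$ and $0<a\leqslant1$,
\begin{equation}\label{e.comm}
|DP_ag-P_aDg|\leqslant C\sqrt a\,Q_a(Dg).
\end{equation}

\emph{Step 2: two reductions.} First, suppose that $Y$ is good. For $s\leqslant t/2$, apply the definition with time $t/2$ to the function $u(s+t/2,\cdot)$ at the point $X_s^x$. By the Markov property,
\[
\|Yu\|_s\leqslant C_\varepsilon\|u\|_{s+t/2}+\varepsilon\|Du\|_{s+t/2}.
\]
By \eqref{e.ap0} and \eqref{e.ap1}, we conclude:
\begin{itemize}
\item[(I)] If $Y$ is good, then $\sup_{s\leqslant t/2}\|Yu\|_s$ is negligible.
\end{itemize}
Next, for $0<\theta\leqslant t/8$ define the average
\[
m_\theta(g)=\Big|\frac1\theta\int_\theta^{2\theta}\E g(s,X_s^x)\,ds\Big|.
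\]
Apply \eqref{e.comm} with $a=s$ and $g=u(s,\cdot)$, and average over $s\in[\theta,2\theta]$. For any subfamily $Y$ of $D$ we get $|Yu(0,x)|\leqslant m_\theta(Yu)+C\sqrt\theta M_1$, with $C$ independent of $\theta$. Therefore:
\begin{itemize}
\item[(II)] If $m_\theta(Yu)$ is negligible for each fixed $t$ and $\theta$, then $Y$ is good.
\end{itemize}
In particular $D^1=V$ is good, by \eqref{e.ap0}. We now suppose that $D^k$ is good for some $k<r$, and prove that $D^{k+1}$ is good.

\emph{Step 3: brackets with the noise.} By (I), $\|D^ku\|_{[0,t/2]}$ is negligible. Lemma \ref{l.energy}(b) on $[0,t/2]$ and \eqref{e.ap1} give, for every $\eta>0$,
\[
\|VD^ku\|_{[0,t/4]}\leqslant C_\eta\|D^ku\|_{[0,t/2]}+\eta M_1.
\]
Thus
\begin{equation}\label{e.VD}
\|VD^ku\|_{[0,t/4]}\quad\text{is negligible.}
\end{equation}
For the derivatives in the opposite order, fix $0<a\leqslant\theta\leqslant s$ and put $g=Vu(s,\cdot)$. We use \eqref{e.comm}, and then the induction hypothesis for the vector-valued function $g$, with time $a$ and $\varepsilon=\sqrt a$:
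\[
|P_aD^kg|\leqslant|D^kP_ag|+C\sqrt a\,Q_a(Dg)\leqslant C_aQ_ag+C\sqrt a\,Q_a(Dg).
\]
Evaluating at $X^x_{s-a}$ and taking expectations,
\[
|\E D^kVu(s,X^x_s)|\leqslant C_a\|Vu\|_s+C\sqrt a\,\|DVu\|_s.
\]
By \eqref{e.ap0} and \eqref{e.ap1},
\[
m_\theta(D^kVu)\leqslant\theta^{-1}\big(C_aM_0+C\sqrt a\,M_1\big).
\]
Since $a$ is arbitrarily small, this is negligible. With \eqref{e.VD}, it follows that $m_\theta([V,D^k]u)$ is negligible. As $k<r$, the family $[V,D^k]$ is part of $D$, so it is good by (II).

\emph{Step 4: brackets with the drift.} These occur when $k\geqslant2$. We have
\[
[V_0,Z^{k-1}]u=\cH Z^{k-1}u-\tfrac12[\Delta_V,Z^{k-1}]u.
\]
By It\^o's formula and (I),
\[
m_\theta(\cH Z^{k-1}u)\leqslant\theta^{-1}\big(\|D^ku\|_\theta+\|D^ku\|_{2\theta}\big)
\]
is negligible. By \eqref{e.H2}, the other term is bounded by a multiple of $|VD^ku|+|[V,D^k]u|+|D^ku|$. Its norm on $[0,t/4]$ is negligible, by \eqref{e.VD} and by (I) for the good families $[V,D^k]$ and $D^k$. So $[V_0,Z^{k-1}]$ is good by (II). Hence $Z^{k+1}$ is good, which completes the induction.
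\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For $0<\tau\leqslant1$, replace $V_0$ by $\tau V_0$ and $V$ by $\sqrt\tau V$. Then $P_1$ becomes $P_\tau$, and $D$ becomes $D_\tau=(\tau^{k/2}Z^k)_{k\leqslant r}$. In each inequality of Assumption \ref{A}, the left side acquires at least as high a power of $\tau$ as any entry on the right. So the assumption holds for the new fields with the same $r$ and $\Lambda$. Proposition \ref{p.key} at time one, with $\varepsilon=2^{-1-r/2}$, gives
\[
|D_\tau P_\tau f|\leqslant CQ_\tau f+2^{-1-r/2}Q_\tau(D_\tau f)\leqslant CQ_\tau f+\tfrac12Q_\tau(D_{\tau/2}f),
\]
where $C=C(r,\Lambda,p)$.

Let $u(s,\cdot)=P_{t-s}f$ and $M=\sup_{0\leqslant s<t}\|D_{(t-s)/2}u\|_s$, which is finite because $f\in\cP$. With $\tau=(t-s)/2$, the last inequality applied to $u(s+\tau,\cdot)$ gives
\[
\|D_\tau u\|_s\leqslant C\|u\|_{s+\tau}+\tfrac12\|D_{\tau/2}u\|_{s+\tau}\leqslant CQ_tf(x)+\tfrac12M.
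\]
Hence $M\leqslant2CQ_tf(x)$. Taking $s=0$ proves the theorem.
\end{proof}

\subsection{Locally interacting diffusions}

Let $I$ be a set of vertices in a connected graph of degree at most $d$. Let $J$ be a set of labels, each placed at a vertex, with at most $d$ labels at any vertex. On $\R^I$ consider
\[
V_0=\sum_{i\in I}b_i\partial_i,\qquad V_j=\sum_{i\in I}\sigma_{ij}\partial_i\quad(j\in J).
\]
Vector-valued spins are included by giving each component its own vertex. Call a variable $x_i$ \emph{active} if some coefficient depends on it, and \emph{passive} otherwise.

\begin{assumption}\label{B}
There are constants $R,K_0,K_1,\dots$ with the following properties.
\begin{enumerate}
\item[(a)] $\sigma_{ij}=0$ if $\dist(i,j)>R$. The functions $\sigma_{ij}$ and $b_i$ are smooth and depend only on the variables within distance $R$ of $j$ and of $i$, respectively.
\item[(b)] The partial derivatives of order $l\geqslant1$ of $\sigma_{ij}$ and $b_i$ are bounded by $K_l$. Moreover $|\sigma_{ij}|\leqslant K_0$, and $|b_i|\leqslant K_0$ whenever $x_i$ is active.
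\end{enumerate}
\end{assumption}

Passive variables allow for the unbounded $F$ in \eqref{e.kol}.

\begin{assumption}[Uniform H\"ormander condition]\label{C}
There are $r\geqslant1$ and $c>0$ such that, for every $x\in\R^I$ and every finitely supported $\eta\in\R^I$,
\[
\sum_{k=1}^r\sum_{Y\in Z^k}\langle Y(x),\eta\rangle^2\geqslant c|\eta|^2.
\]
\end{assumption}

From now on, \emph{bounded} means bounded in terms of $d,R,(K_l),r,c,p$ and the orders of the derivatives involved, and $C$ denotes such a bound. A \emph{local coefficient} is a function of boundedly many active variables which is bounded together with each of its derivatives. We write $\nabla^kf$ for the array of all partial derivatives of order $k$, so $|\nabla^kf|$ is the Hilbert--Schmidt norm. A multi-index $\beta$ is viewed as an unordered list of vertices.

For the rest of this section $I$ and $J$ are finite. No constant depends on their size.

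\begin{lemma}\label{l.local}
Under Assumption \ref{B}, for every $k\geqslant1$,
\begin{equation}\label{e.loc}
|[V,\nabla^k]f|\leqslant C\sum_{l=1}^k|\nabla^lf|,\qquad|[L,\nabla^k]f|\leqslant C\sum_{l=1}^k\big(|V\nabla^lf|+|\nabla^lf|\big).
\end{equation}
If Assumption \ref{C} also holds, then Assumption \ref{A} holds with a bounded $\Lambda$.
\end{lemma}

\begin{proof}
For a multi-index $\beta$,
\begin{equation}\label{e.Lbeta}
[L,\partial^\beta]=\sum_j[V_j,\partial^\beta]V_j+R_\beta,\qquad R_\beta=[V_0,\partial^\beta]+\frac12\sum_j[V_j,[V_j,\partial^\beta]].
\end{equation}
Only the boundedly many $j$ near an entry of $\beta$ contribute. By the Leibniz rule, $[V_j,\partial^\beta]$ and $R_\beta$ are sums of boundedly many terms $a\,\partial^{\beta'}$, with $a$ a local coefficient. Here $\beta'$ is obtained from $\beta$ by deleting some entries and moving the others a bounded distance, and every deleted entry lies within bounded distance of an entry of $\beta'$. Thus $1\leqslant|\beta'|\leqslant|\beta|$, and each $\beta'$ arises from boundedly many pairs $(j,\beta)$ with $|\beta|=k$.

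Cauchy--Schwarz now gives the first bound in \eqref{e.loc}. It also gives the second with $\nabla^lVf$ in place of $V\nabla^lf$, and the first bound allows us to exchange these.

Call a vector field \emph{local at $i$} if it has local coefficients, and involves only directions and variables within bounded distance of $i$. If $Y$ is local at $i$, then so is $[V_j,Y]$, which vanishes for all but boundedly many $j$. The field $[V_0,Y]$ is also local at $i$, since applying $V_0$ to a coefficient of $Y$ brings in $b_l$ only for active $x_l$. By induction, each $V_j$ gives rise to boundedly many nonzero brackets of a given weight, all local at $j$. Hence, for $k\leqslant r+2$,
\begin{equation}\label{e.Zk}
|Z^kf|\leqslant C|\nabla f|,\qquad|VZ^kf|\leqslant C(|V\nabla f|+|\nabla f|).
\end{equation}
Assumption \ref{C} says that $|\nabla f|\leqslant C|Df|$, so \eqref{e.H1} follows.

For $Y\in Z^k$, the sum in \eqref{e.trace} has boundedly many nonzero terms. Therefore
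\[
|[\Delta_V,Z^k]f|\leqslant C\big(|VZ^{k+1}f|+|[V,Z^{k+1}]f|\big),
\]
which gives \eqref{e.H2} for $k<r$. For $k=r$, combine this with \eqref{e.Zk} and
\[
|V\nabla f|\leqslant|\nabla Vf|+C|\nabla f|\leqslant C(|DVf|+|Df|)\leqslant C(|VDf|+|Df|).\qedhere
\]
\end{proof}

The next proposition extends the gradient bound to higher derivatives and to systems.

\begin{proposition}\label{p.system}
Suppose that Assumptions \ref{B} and \ref{C} hold, and let $1<p\leqslant2$ and $0<t\leqslant1$. Let $G$ be of class $\cP$ on $[0,t]\times\R^I$, and put $g_l=(G,\nabla G,\dots,\nabla^lG)$. If
\[
|\cH g_l|\leqslant\kappa(|Vg_l|+|g_l|)\qquad\text{for }0\leqslant l\leqslant k,
\]
then $|g_k(0,x)|\leqslant Ct^{-kr/2}\|G\|_t$, where $C$ also depends on $\kappa$.
\end{proposition}

\begin{proof}
We show by induction on $l\leqslant k$ that
\[
M_l:=\sup_{0\leqslant s<t}(t-s)^{lr/2}\|g_l\|_s\leqslant C\|G\|_t.
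\]
For $l=0$ this is Lemma \ref{l.energy}(a). Let $l\geqslant1$ and $0<\tau\leqslant t-s$. The same lemma, started at time $s$, gives
\[
|g_l(s)-P_\tau g_l(s+\tau)|\leqslant C\sqrt\tau\,Q_\tau g_l(s+\tau).
\]
By \eqref{e.loc}, it also gives $|P_\tau\nabla f-\nabla P_\tau f|\leqslant C\sqrt\tau\,Q_\tau(\nabla f)$. Theorem \ref{t.main} and Lemma \ref{l.local} give $|\nabla P_\tau f|\leqslant C\tau^{-r/2}Q_\tau f$.

Take $f=g_{l-1}(s+\tau)$, and note that the entries of $g_l$ are among those of $G$ and $\nabla g_{l-1}$. We obtain
\[
\|g_l\|_s\leqslant C\tau^{-r/2}\|g_{l-1}\|_{s+\tau}+C_0\sqrt\tau\,\|g_l\|_{s+\tau}.
\]
Choose $\tau=\eta(t-s)$, where $\eta\leqslant1/2$ satisfies $C_0\sqrt\eta\,2^{lr/2}\leqslant1/2$. Then $M_l\leqslant CM_{l-1}+M_l/2$. Since $M_l$ is finite, the claim follows.
\end{proof}

\begin{theorem}[Backward and forward estimates]\label{t.local}
Suppose that Assumptions \ref{B} and \ref{C} hold. Let $p>1$, $t>0$ and $f\in\cP$. For every $k\geqslant1$ and every multi-index $\gamma$ with $|\gamma|=k$,
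\begin{align}
|\nabla^kP_tf|&\leqslant C(t\wedge1)^{-kr/2}(P_t|f|^p)^{1/p},\label{e.back}\\
|P_t\partial^\gamma f|&\leqslant C(t\wedge1)^{-kr/2}(P_t|f|^p)^{1/p}.\label{e.forw}
\end{align}
In \eqref{e.forw} the constant also depends on the diameter of $\gamma$.
\end{theorem}

\begin{proof}
By the semigroup property and Jensen's inequality, we may assume $t\leqslant1$ and $p\leqslant2$. The bound \eqref{e.back} is Proposition \ref{p.system} for $G(s,\cdot)=P_{t-s}f$, whose hypothesis follows from \eqref{e.loc}.

To prove \eqref{e.forw}, we represent $P_t\partial^\gamma f$ in divergence form. In \eqref{e.Lbeta}, use the Leibniz rule to move the coefficients to the right of the derivatives. For $|\beta|\leqslant k$ this gives
\[
[L,\partial^\beta]=\sum_{|\beta'|\leqslant k}\partial^{\beta'}\circ\Big(\sum_{j\in J}m_j^{\beta'\beta}V_j+m_0^{\beta'\beta}\Big)
\]
with local coefficients $m_j^{\beta'\beta}$. Write $(j,\beta)\to\beta'$ when $m_j^{\beta'\beta}\not\equiv0$, allowing $j=0$. For each $\beta$ there are boundedly many such arrows. In each of them, $\beta'$ is obtained from $\beta$ by deleting entries, possibly all of them, and moving the others a bounded distance.

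Let $G=(G_\beta)_{|\beta|\leqslant k}$ solve
\begin{equation}\label{e.system}
\cH G+\sum_{j\in J}m_jV_jG+m_0G=0,\qquad G_\beta(t,\cdot)=\delta_{\beta\gamma}f.
\end{equation}
A solution of class $\cP$ is $G(s,x)=\E[\Theta_{t-s}G(t,X^x_{t-s})]$, where the matrix $\Theta$ solves the It\^o equation $d\Theta=\Theta\,(\sum_jm_j(X^x)\,dB^j+m_0(X^x)\,ds)$ and starts at the identity. By construction $\cH\sum_\beta\partial^\beta G_\beta=0$, so
\begin{equation}\label{e.div}
P_t\partial^\gamma f(x)=\sum_\beta\partial^\beta G_\beta(0,x).
\end{equation}

Fix an entry $o$ of $\gamma$. We give the values of $G$ the Euclidean norm
\[
|G|^2=\sum_\beta w(\beta)^2G_\beta^2,\qquad w(\beta)=\prod_{i\in\beta}(2d)^{\dist(i,o)}.
\]
Moving an entry a bounded distance changes $w$ by a bounded factor, and $\sum_i(2d)^{-2\dist(i,o)}\leqslant2$. Therefore
\begin{equation}\label{e.weights}
\sum_{|\beta|\leqslant k}w(\beta)^{-2}\leqslant C,\qquad\sup_{\beta'}\sum_{(j,\beta)\to\beta'}\frac{w(\beta')^2}{w(\beta)^2}\leqslant C.
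\end{equation}
Put $\zeta_{j\beta}=V_jG_\beta$ and $\zeta_{0\beta}=G_\beta$. Differentiate \eqref{e.system} $l$ times and apply Cauchy--Schwarz with the second bound in \eqref{e.weights}. This gives
\[
w(\beta')^2|\nabla^l\cH G_{\beta'}|^2\leqslant C\sum_{(j,\beta)\to\beta'}w(\beta)^2\sum_{l'\leqslant l}|\nabla^{l'}\zeta_{j\beta}|^2.
\]
Summing over $\beta'$, we get
\[
|\nabla^l\cH G|\leqslant C\sum_{l'\leqslant l}\big(|\nabla^{l'}VG|+|\nabla^{l'}G|\big).
\]
By \eqref{e.loc}, $G$ satisfies the hypothesis of Proposition \ref{p.system} with a bounded $\kappa$. Finally, \eqref{e.div} and the first bound in \eqref{e.weights} give
\[
|P_t\partial^\gamma f(x)|\leqslant C|g_k(0,x)|\leqslant Ct^{-kr/2}w(\gamma)Q_tf(x).\qedhere
\]
\end{proof}

We will also need the forward estimate when the coefficients are altered near the final time.

\begin{lemma}\label{l.perturb}
Suppose that Assumptions \ref{B} and \ref{C} hold, and let $0<t_0\leqslant s\leqslant T$. Let $\tilde X$ be a diffusion started at $x$ whose vector fields depend continuously on time, satisfy Assumption \ref{B} uniformly in time, and equal $V_0,V_j$ on $[0,t_0]$. Then, for bounded $f\in\cP$,
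\[
|\E\,\partial^\gamma f(\tilde X_s)|\leqslant C\|f\|_\infty.
\]
Here $C$ also depends on $t_0$, $T$, $\gamma$ and the constants of Assumption \ref{B} for the new fields.
\end{lemma}

\begin{proof}
Solve \eqref{e.system} for the time-dependent fields, with terminal time $s$. Then \eqref{e.div} represents $\E\,\partial^\gamma f(\tilde X_s)$. The proof of Lemma \ref{l.energy}(a) uses no bracket condition and is unchanged for time-dependent fields. It gives $\|G\|_{t_0\wedge1}\leqslant C\|f\|_\infty$. Now apply Proposition \ref{p.system} on $[0,t_0\wedge1]$.
\end{proof}

\section{Infinite-dimensional results}\label{s.infinite}

Now let $I$ be countably infinite, and suppose throughout that Assumptions \ref{B} and \ref{C} hold. We give $\R^I$ the product topology and write $\|\cdot\|$ for the norm of $\ell^2=\ell^2(I)$. A \emph{smooth cylinder function} is a function of finitely many coordinates which is bounded together with each of its derivatives.

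\subsection{Smoothness of the heat kernel measure}

In It\^o form the equation is
\begin{equation}\label{e.sde}
dX_i=\tilde b_i(X)\,dt+\sum_{j\in J}\sigma_{ij}(X)\,dB^j,\qquad\tilde b_i=b_i+\frac12\sum_jV_j\sigma_{ij}.
\end{equation}

\begin{proposition}\label{p.approx}
For each $x\in\R^I$, equation \eqref{e.sde} has a unique strong solution $X^x$, and these solutions form a Markov process. There are finite sets $I_n\uparrow I$ and diffusions $X^n$ on $\R^{I_n}$, satisfying Assumptions \ref{B} and \ref{C} with constants independent of $n$, such that
\[
\lim_{n\to\infty}\E\sup_{s\leqslant t}|X^n_i(s)-X^x_i(s)|^2=0
\]
for all $i$ and $t$, when $X^n$ starts at $x|_{I_n}$.
\end{proposition}

\begin{proof}
The active coordinates form a closed system. Its coefficients are bounded, and each is Lipschitz in boundedly many variables. Picard iteration for $X-x$ in the norm $\sup_i(\E\sup_{s\leqslant t}|\cdot|^2)^{1/2}$ gives existence and uniqueness, and hence the Markov property. The passive coordinates are then obtained by integration.

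Fix a vertex $o$, and let $I_n=\{i\in I:\dist(i,o)\leqslant n\}$. Keep the fields $V_j$ with $\dist(j,o)\leqslant n-R$. Keep the $b_i$ with $i\in I_n$, setting the variables outside $I_n$ to zero. For a large constant $R'$, add an independent noise in the direction $\partial_i$ for each $i\in I_n$ with $\dist(i,o)>n-R'$. Assumption \ref{B} then holds uniformly in $n$.

The brackets of weight at most $r$ are local, as in the proof of Lemma \ref{l.local}. So if $R'$ is large enough, each bracket of the infinite system is either a bracket of the finite system or involves only directions $\partial_i$ with $\dist(i,o)>n-R'$. For $\eta$ supported in $I_n$, brackets of the second kind contribute at most $C\sum_{\dist(i,o)>n-R'}\eta_i^2$ in Assumption \ref{C}. The added noises control this sum, so Assumption \ref{C} holds uniformly.

Let $e_i(t)=\E\sup_{s\leqslant t}|X_i^n(s)-X_i^x(s)|^2$. On a fixed time interval these quantities are bounded uniformly in $n$ and in active $i$. If $i$ is far from the boundary of $I_n$, then $e_i(t)\leqslant C\int_0^t\max_le_l(s)\,ds$, the maximum being over active $l$ within distance $2R$ of $i$. Iterating $N$ times gives $e_i(t)\leqslant C(Ct)^N/N!$, and we can let $N\to\infty$ with $n$.
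\end{proof}

Let $\nu_t^x=\operatorname{Law}(X_t^x)$ and $P_tf(x)=\int f\,d\nu_t^x$.

\begin{theorem}[H\"ormander's theorem in infinite dimensions]\label{t.smooth}
Let $t>0$ and $x\in\R^I$.
\begin{enumerate}
\item[(a)] For every bounded Borel $f$, the function $h\mapsto P_tf(x+h)$ is $C^\infty$ on $\ell^2$. For all $k\geqslant1$ and $p>1$,
\[
|\nabla^kP_tf(x)|\leqslant C(t\wedge1)^{-kr/2}(P_t|f|^p(x))^{1/p}.
\]
\item[(b)] For every multi-index $\gamma$ there is $S_\gamma\in\bigcap_{q<\infty}L^q(\nu_t^x)$ such that
\[
\int\partial^\gamma f\,d\nu_t^x=\int fS_\gamma\,d\nu_t^x
\]
for all smooth cylinder functions $f$. Moreover $\|S_\gamma\|_{L^q}\leqslant C(t\wedge1)^{-|\gamma|r/2}$, where $C$ also depends on $q$ and the diameter of $\gamma$.
\item[(c)] For every finite $\Gamma\subset I$, the conditional law of $(y_i)_{i\in\Gamma}$ given $(y_i)_{i\notin\Gamma}$ under $\nu_t^x(dy)$ almost surely has a $C^\infty$ density.
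\end{enumerate}
Parts (b), with $t=1$, and (c) also hold for every invariant probability measure.
\end{theorem}

\begin{proof}
We use the following fact. Suppose that smooth functions on $\ell^2$ converge pointwise, and that their derivatives of each order are uniformly bounded. Then the limit is smooth and all partial derivatives converge, by the Arzel\`a--Ascoli theorem on finite-dimensional affine subspaces.

For a smooth cylinder function $f$, apply this to $h\mapsto P_t^nf(x+h)$, where $P^n_t$ is the semigroup of $X^n$. Then (a) for $f$ follows from \eqref{e.back}, Proposition \ref{p.approx} and Fatou's lemma. The same argument shows that the class of $f$ satisfying (a) for all $x$ is closed under bounded pointwise limits. It therefore contains all bounded Borel functions.

For smooth cylinder functions, \eqref{e.forw} passes to the limit. These functions are dense in $L^p(\nu_t^x)$, so (b) follows by duality. If $\pi$ is invariant, integrating \eqref{e.forw} at $t=1$ gives $|\int\partial^\gamma f\,d\pi|\leqslant C\|f\|_{L^p(\pi)}$, and (b) follows in the same way.

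For (c), disintegrate the identity in (b) for $\gamma$ supported in $\Gamma$, using a countable dense set of test functions on $\R^\Gamma$. For almost every conditional law, all distributional derivatives are finite measures. By Sobolev embedding, that law has a smooth density.
\end{proof}

\subsection{Quasi-invariance}

Let $I_0$ be the set of $i\in I$ for which there is a finite set $J_i\subset J$ with the following property: at every point, $\partial_i$ lies in the span of the fields $V_j$, $j\in J_i$, and their iterated brackets. Thus $I_0=I$ is a local form of the strong H\"ormander condition.

Let $\Gamma_i$ be the finite set consisting of $i$ and the vertices of $I$ within distance $R$ of $J_i$. The fields $V_j$, $j\in J_i$, may be regarded as fields on $\R^{\Gamma_i}$. Bony \cite[Section 2]{Bony} proved that the smooth fields tangent to a closed set are stable under brackets, and that their flows preserve the set. Tangency here means orthogonality to every exterior normal, which is a pointwise linear condition. We use the following consequence.
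\begin{equation}\label{e.bony}
\parbox{0.85\textwidth}{For $i\in I_0$, a closed subset of $\R^{\Gamma_i}$ which is invariant under the flows of the $V_j$, $j\in J_i$, is invariant under translation along the $i$th coordinate.}
\end{equation}

For a Borel set $A\subset\R^I$ and $t>0$, put
\[
\cN_t=\{x\in\R^I:\nu_t^x(A)=0\}.
\]
By the Markov property, if $x\in\cN_t$ and $s<t$, then $X_s^x\in\cN_{t-s}$ almost surely. By Theorem \ref{t.smooth}(a), $\cN_t$ is closed under limits in the $\ell^2$ distance. We will use one more consequence of that theorem.

\begin{lemma}\label{l.zero}
Let $y\in\R^I$. Suppose that for small $\delta>0$ there are random points $Y_\delta\in\cN_{t-\delta}$ with $\E\|Y_\delta-X^y_\delta\|\to0$ as $\delta\to0$. Then $y\in\cN_t$.
\end{lemma}

\begin{proof}
For $\delta\leqslant t/2$, the functions $P_{t-\delta}1_A$ are uniformly Lipschitz along $\ell^2$, and they vanish at $Y_\delta$. Hence
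\[
P_t1_A(y)=\E P_{t-\delta}1_A(X_\delta^y)\leqslant C_t\,\E\|Y_\delta-X_\delta^y\|\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{p.flow}
Let $j\in J$ and $a\in\R$, and let $\Phi=e^{aV_j}$ be the time $a$ flow of $V_j$. Then $\Phi(\cN_t)\subset\cN_t$, and $\Phi_*\nu_t^x\ll\nu_t^x$ for every $x$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $a,t,x,j$, but not on $\delta$. All estimates are made for the approximations of Proposition \ref{p.approx}, uniformly in $n$, and then passed to the limit.

Let $x\in\cN_t$ and $y=\Phi(x)$. On $[0,\delta]$, let $Y$ be the solution started at $x$ with $B^j_s$ replaced by $B^j_s+as/\delta$. By the Cameron--Martin theorem, the laws of $Y_\delta$ and $X^x_\delta$ are equivalent. So $Y_\delta\in\cN_{t-\delta}$ almost surely. Put
\[
\phi_s=e^{(as/\delta)V_j}x,\qquad W_s=(Y_s-\phi_s)-(X^y_s-y).
\]
Then $W_0=0$, $W_\delta=Y_\delta-X_\delta^y$, and
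\[
dW=\big(\tilde b(Y)-\tilde b(X^y)\big)ds+\big(\sigma(Y)-\sigma(X^y)\big)dB+\frac a\delta\big(V_j(Y)-V_j(\phi)\big)ds.
\]
By locality, $\tilde b$ and $\sigma$ are Lipschitz from $\ell^2$ to $\ell^2$ and to the Hilbert--Schmidt operators, respectively. Also $\|Y_s-X^y_s\|\leqslant\|W_s\|+C$. Since $V_j$ depends on boundedly many variables,
\[
\E\|V_j(Y_s)-V_j(\phi_s)\|^2\leqslant C\big(\E\|W_s\|^2+\delta\big).
\]
Thus $\E\|W_s\|^2\leqslant C\delta+C\delta^{-1}\int_0^s\E\|W_{s'}\|^2ds'$ for $s\leqslant\delta\leqslant1$. Gronwall's lemma gives $\E\|W_\delta\|^2\leqslant C\delta$, and so $y\in\cN_t$ by Lemma \ref{l.zero}.

For the second claim we place the control at the end of the time interval. Let $x$ be arbitrary and $\delta\leqslant t/2$. Let $\varphi$ vanish on $[0,t-\delta]$ and increase linearly to $\varphi(t)=a$. Now let $Y$ be the solution started at $x$ with $B^j$ replaced by $B^j+\varphi$. Then $\operatorname{Law}(Y_t)$ is equivalent to $\nu_t^x$.

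Put $\Phi_s=e^{\varphi(s)V_j}$ and $\tilde X_s=\Phi_s^{-1}(Y_s)$. The added drift cancels, so $\tilde X$ is the diffusion whose vector fields are the pullbacks $\Phi_s^*V_0$ and $\Phi_s^*V_l$. Each pullback differs from the original field by a field local at $j$, because
\[
\frac d{d\lambda}(e^{\lambda V_j})^*V_l=(e^{\lambda V_j})^*[V_j,V_l],\qquad l\in J\cup\{0\}.
\]
Only boundedly many of the fields change. So Lemma \ref{l.perturb} applies with $t_0=t/2$, uniformly in $\delta$. The generator $\tilde L_s$ of $\tilde X$ equals $L$ for $s\leqslant t-\delta$. At later times
\[
\tilde L_s-L=\sum_{|\gamma|\leqslant2}\partial^\gamma\circ c_\gamma(s,\cdot),
\]
where $\gamma$ ranges over a fixed finite set and the $c_\gamma$ are smooth and uniformly bounded. For a smooth cylinder function $f$, It\^o's formula and Lemma \ref{l.perturb} give
\[
|\E f(\tilde X_t)-P_tf(x)|=\Big|\int_{t-\delta}^t\sum_\gamma\E\,\partial^\gamma(c_\gamma P_{t-s}f)(\tilde X_s)\,ds\Big|\leqslant C\delta\|f\|_\infty.
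\]
Hence $\operatorname{Law}(Y_t)=\Phi_*\operatorname{Law}(\tilde X_t)$ converges to $\Phi_*\nu_t^x$ in total variation as $\delta\to0$. Absolute continuity with respect to $\nu_t^x$ is preserved in this limit.
\end{proof}

\begin{theorem}[Quasi-invariance]\label{t.qi}
Let $t>0$ and $x\in\R^I$.
\begin{enumerate}
\item[(a)] For every $h\in\ell^2(I_0)$, the measures $\nu_t^{x+h}$ and $\nu_t^x$ are mutually absolutely continuous.
\item[(b)] For every $h\in\ell^1(I_0)$, the law of $X_t^x+h$ and $\nu_t^x$ are mutually absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $i\in I_0$. When the coordinates outside $\Gamma_i$ are fixed, the corresponding section of $\cN_t$ is closed. By Proposition \ref{p.flow} it is invariant under the flows of the $V_j$, $j\in J_i$. By \eqref{e.bony}, $\cN_t$ is invariant under translation along the $i$th coordinate. As it is closed under $\ell^2$ limits, it is invariant under $\ell^2(I_0)$. Since $A$ was arbitrary, this proves (a).

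For (b), fix $i\in I_0$. Given the coordinates $z$ outside $\Gamma_i$, let $\rho_z$ be the smooth conditional density on $\R^{\Gamma_i}$, and let $U_z=\{\rho_z>0\}$. Consider the countable group generated by the maps $e^{aV_j}$ with $j\in J_i$ and $a$ rational. These maps do not involve $z$, and by Proposition \ref{p.flow} they preserve the measure class of $\nu_t^x$. So for almost every $z$, each of them preserves $U_z$ up to a Lebesgue null set.

Let $U_z^*$ be the union of the images of $U_z$ under this group. It is open and differs from $U_z$ by a null set. Its complement is closed and invariant under the flows at rational times, hence at all times. By \eqref{e.bony}, $U_z^*$ is invariant under translation along the $i$th coordinate. The conditional law is equivalent to Lebesgue measure on $U_z^*$, so (b) holds for finitely supported $h$.

Finally, Theorem \ref{t.smooth}(b) with $|\gamma|=1$ shows that translating $\nu_t^x$ by $h$ changes it by at most $C_t\|h\|_{\ell^1}$ in total variation. So the law of $X_t^x+h$ is absolutely continuous with respect to $\nu_t^x$ for all $h\in\ell^1(I_0)$. Replacing $h$ by $-h$ gives equivalence.
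\end{proof}

\begin{example}
Place variables $(\theta_k,y_k,z_k)$ at each site $k$ of $\mathbb Z^N$, and take
\[
V_{k,1}=\partial_{\theta_k},\qquad V_{k,2}=\cos(\theta_k+\psi_k)\,\partial_{y_k}+\sin(\theta_k+\psi_k)\,\partial_{z_k}.
\]
Here $\psi_k$ is any function of the nearby $y$ and $z$ variables whose derivatives of each order are bounded uniformly in $k$. The fields $V_{k,1}$, $V_{k,2}$ and $[V_{k,1},V_{k,2}]$ form an orthonormal frame, so $r=2$ and $I_0=I$. Theorems \ref{t.smooth} and \ref{t.qi} apply with any drift satisfying Assumption \ref{B}. The drift may be large and may have components in the directions without noise, which Girsanov's theorem cannot remove.
\end{example}

\subsection{Generalized Kolmogorov diffusions}

We return to \eqref{e.kol}. Let $I=I_1\sqcup I_2$ and $x=(v,\xi)\in\R^{I_1}\times\R^{I_2}$. Take $V_j=\partial_{v_j}$ for $j\in I_1$, and $V_0=\sum_{i\in I_2}F_i(v)\partial_{\xi_i}$. Suppose that each $F_i$ depends only on the variables within distance $R$ of $i$, and that the derivatives of each positive order are bounded uniformly in $i$. The variables $\xi_i$ are passive, so Assumption \ref{B} holds.

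Apart from the $V_j$, the nonzero brackets are the fields $\pm\sum_i\partial^\gamma F_i\,\partial_{\xi_i}$, of weight $|\gamma|+2$. Hence Assumption \ref{C} holds with $r=N+2$ provided that
\begin{equation}\label{e.kolH}
\sum_{1\leqslant|\gamma|\leqslant N}\langle\partial^\gamma F(v),\eta\rangle^2\geqslant c|\eta|^2
\end{equation}
for all $v$ and all finitely supported $\eta$.

Call $k\in\ell^2(I_2)$ an \emph{escape direction} if, for some finite $\Gamma\subset I_1$, the ray $\{\lambda k:\lambda\geqslant0\}$ lies in the closed convex hull of $\{F(h)-F(0):h\in\R^\Gamma\}$. Let $\mathcal C\subset\ell^2(I_2)$ be the closed convex cone generated by the escape directions.

\begin{theorem}\label{t.kol}
Suppose that \eqref{e.kolH} holds. Then the conclusions of Theorem \ref{t.smooth} hold for \eqref{e.kol}. Moreover, for all $t>0$, $h\in\ell^2(I_1)$ and $k\in\mathcal C$,
\[
\nu_t^{(v+h,\xi+k)}\ll\nu_t^{(v,\xi)}.
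\]
The two measures are equivalent if $-k\in\mathcal C$ as well.
\end{theorem}

\begin{proof}
Since $I_1\subset I_0$, Theorem \ref{t.qi}(a) shows that every $\cN_s$ is invariant under $v\mapsto v+h$. The vectors $k$ for which $\xi\mapsto\xi+k$ maps $\cN_t$ into itself form a closed additive semigroup. So it suffices to treat one escape direction $k$, with its finite set $\Gamma$.

Let $(v,\xi)\in\cN_t$. Let $\Gamma'$ be the finite set of $i$ for which $F_i$ depends on a variable in $\Gamma$. For $h\in\R^\Gamma$, the vectors $F(v+h)-F(v)$ and $F(h)-F(0)$ are supported in $\Gamma'$, and their difference is bounded by a constant $C_v$. So for each $\delta>0$ there are finitely many $h_l\in\R^\Gamma$ and convex weights $\lambda_l$ with
\[
\Big\|\sum_l\lambda_l\big(F(v+h_l)-F(v)\big)-\frac k\delta\Big\|\leqslant C_v+1.
\]
Let $h(s)$ take the values $h_l$ on consecutive intervals of lengths $\lambda_l\delta$, and put
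\[
Y_\delta=\Big(v+B_\delta,\ \xi+\int_0^\delta F(v+B_s+h(s))\,ds\Big).
\]
This point is reached from $(v,\xi)$ by alternately translating $v$ and running the diffusion. Hence $Y_\delta\in\cN_{t-\delta}$ almost surely.

The difference $Y_\delta-X_\delta^{(v,\xi+k)}$ is supported in $\Gamma'$, where it equals
\[
\int_0^\delta\big(F(v+B_s+h(s))-F(v+B_s)\big)\,ds-k.
\]
Each $F_i$ is Lipschitz in boundedly many variables. So removing $B_s$ from this expression changes it by $O(\delta^{3/2})$ in expected norm, and what remains has norm at most $(C_v+1)\delta$. Lemma \ref{l.zero} gives $(v,\xi+k)\in\cN_t$.
\end{proof}

\begin{example}
Suppose that the $F_i$ are smooth as above, and that they depend on disjoint blocks of variables with partial derivatives between two positive constants, as in \cite{BGM21}. Then \eqref{e.kolH} holds with $N=1$, and $\mathcal C=\ell^2(I_2)$.

For an interacting example, let $I_1$ and $I_2$ be copies of $\mathbb Z$, and let
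\[
F_i(v)=\psi(v_{i+1}-v_i),\qquad\psi(a)=a+\varepsilon\sin a,\qquad\varepsilon\neq0.
\]
Write $e_i$ for the coordinate vectors. We have
\[
\partial_i\partial_{i+1}F=-\psi''(v_{i+1}-v_i)e_i,\qquad\partial_i\partial_{i+1}^2F=-\psi'''(v_{i+1}-v_i)e_i,
\]
and $(\psi'')^2+(\psi''')^2=\varepsilon^2$. So \eqref{e.kolH} holds with $N=3$. Since $F(ae_i)-F(0)=\psi(a)(e_{i-1}-e_i)$, the vectors $\pm(e_{i-1}-e_i)$ are escape directions, and they span a dense subspace. Thus the law is quasi-invariant under every change of the initial state in $\ell^2\times\ell^2$.

For $\varepsilon=0$ the process is Gaussian. The admissible shifts of $\xi$ are then only the discrete gradients of $\ell^2$ sequences, a proper subspace of $\ell^2$. The higher brackets created by an arbitrarily small nonlinearity therefore enlarge the space of admissible shifts.
\end{example}

\begin{remark}
Some hypothesis beyond \eqref{e.kolH} is needed for quasi-invariance in $\xi$. For $F_i(v)=\sin v_i$, Theorem \ref{t.smooth} applies. However, the $i$th degenerate coordinate of $X_t$ has support $[\xi_i-t,\xi_i+t]$, so no nonzero shift of $\xi$ preserves the measure class.
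\end{remark}

\end{document}
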